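# Long-Lived Triplet Scalars at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Standard Model with a real scalar triplet and no triplet vacuum expectation value predicts a long-lived charged scalar. Its lifetime is fixed by a radiative mass splitting, which collider studies have bracketed between 160 and 172 MeV. We derive the complete two-loop dependence of this splitting on the scalar couplings, for arbitrary triplet mass $M$. We show that the other two-loop terms equal the known wino terms through order $1/M$, and we compute the Higgs-portal correction to the decay amplitude in closed form. For $M\geq300$ GeV and small portal coupling, the estimated uncertainty of the splitting falls to 0.4–0.8 MeV. The portal coupling shifts the lifetime at order $1/M$, in the direction opposite to the Higgs two-photon rate.

## I. INTRODUCTION

Disappearing charged tracks are the main collider signal of a stable electroweak triplet. Fileviez Pérez, Patel, Ramsey-Musolf and Wang [1] studied this signal in the extension of the Standard Model (SM) by a real scalar $\Sigma\sim(1,3,0)$, the ΣSM. They used the one-loop splitting $\Delta M=166$ MeV of Ref. [2] and a decay length $c\tau=5.06$ cm. A change of 1 MeV in $\Delta M$ changes $c\tau$ by 3%, and the number of observable tracks depends exponentially on $1/c\tau$. Higher orders therefore matter.

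For a fermion triplet, the wino, the splitting is known at two loops [3–5] and the width at one loop [6]. Much less is known for the scalar. Yamada [3] verified that its two-loop splitting equals that of the wino if $M\to\infty$ and its direct Higgs couplings are neglected. At LHC masses, Chiang *et al.* [7] allowed for two-loop effects by varying $\Delta M$ from 160 to 172 MeV, so that $c\tau$ runs from 6.84 to 4.61 cm. Later studies use fixed values of 166 MeV [8] or about 160 MeV [9]. We know of no two-loop result for the scalar at finite mass or with its scalar couplings included.

We remove both restrictions. Our results are:

(i) All two-loop terms in $\Delta M$ that contain the portal coupling $a_2$ or the self-coupling $b_4$, exactly in $M$.

(ii) The full two-loop splitting through order $1/M$, obtained by relating the remaining terms to the wino.

(iii) The one-loop $a_2$ correction to the decay amplitude, exactly in $M$.

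The two-loop gauge terms of order $1/M^2$ that distinguish the scalar from the wino are not computed. We estimate them as part of the uncertainty.

Section II treats the spectrum, Section III the decay, and Section IV the consequences for the LHC. Section V summarizes, and two Appendices contain the integrals.

## II. THE TRIPLET MODEL AND ITS MASS SPECTRUM

With the symmetry $\Sigma\to-\Sigma$ unbroken, the triplet potential is

$$V=\tfrac12\mu_\Sigma^2\,\Sigma^a\Sigma^a+\tfrac12a_2\,H^\dagger H\,\Sigma^a\Sigma^a+\tfrac14b_4\,(\Sigma^a\Sigma^a)^2 .\tag{1}$$

The couplings are normalized as in Ref. [1]. The triplet states are $H^\pm$ and $H_2$, the SM Higgs boson is $h$, and $v=246$ GeV. In a Higgs background, $M^2\to M^2+a_2vh$ and $M_{W,Z}^2\to M_{W,Z}^2(1+2h/v)$. All masses are physical, with $c_W=M_W/M_Z$ and $\alpha_2=g^2/4\pi$.

Our result for $\Delta M=M_{H^\pm}-M_{H_2}$ is

$$\boxed{\Delta M=\Delta m_\chi+\delta_S+\delta_H+\delta_{HH}+\delta_b+R .}\tag{2}$$

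Here $\delta_S$ is the one-loop difference between scalar and wino. The terms $\delta_H$, $\delta_{HH}$ and $\delta_b$ are the two-loop terms proportional to $a_2$, $a_2^2$ and $b_4$. At two loops, the remainder $R$ is independent of $a_2$ and $b_4$ and is $O(M^{-2})$. Order symbols allow for logarithms throughout.

The first term is the two-loop splitting of a wino of mass $M$ [4]. It has a theoretical error of 0.3–0.4 MeV, and for $t=M/\text{GeV}>90$ it is fitted by [6]

$$\frac{\Delta m_\chi}{\text{MeV}}=\frac{21.8641+8.68343\,t+0.0568066\,t^2}{1+0.0530366\,t+0.000345101\,t^2}.\tag{3}$$

### A. Mass Splitting at One Loop

We use Euclidean momenta with $p=(iM,\mathbf 0)$ and define

$$\int_k=\int\!\frac{d^4k}{(2\pi)^4},\qquad D_m(k)=\frac1{k^2+m^2},\qquad d(k)=k^2+2p\cdot k .$$

We write $D_W$, $D_Z$, $D_h$ for $m=M_W,M_Z,M_h$. A state of charge $Q$ couples to $W$, $Z$ and $\gamma$ with squared strengths $e_V^2=g^2(2-Q^2)$, $g^2c_W^2Q^2$ and $g^2s_W^2Q^2$. For spin $s$ this gives

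$$\Delta M^{(1)}=\frac{g^2}{2M}\int_kK(k)\,C_s(k),\qquad K=\frac{s_W^2}{k^2}+c_W^2D_Z-D_W=\frac{M_W^2}{k^2}(D_W-D_Z).\tag{4}$$

The traced forward Compton amplitudes are

$$C_0=4-\frac{(2p+k)^2}{d(k)}=2+\frac{4M^2+k^2}{d(k)},\qquad C_{1/2}=\frac{4M^2+4p\cdot k}{d(k)}=2+\frac{4M^2-2k^2}{d(k)}.\tag{5}$$

They differ by $3k^2/d(k)$. Up to a term independent of $m$, one has $16\pi^2\int_kD_m/d=-\ell(m/M)$, where

$$\ell(r)=2+\int_0^1\!dx\,\ln[x^2+(1-x)r^2]=r^2\ln r+r\sqrt{4-r^2}\,\arccos\frac r2 .\tag{6}$$

With $r_X=M_X/M$, the difference of the two known one-loop results [2] is therefore

$$\delta_S=\frac{3\alpha_2M_W^2}{8\pi M}\,[\ell(r_Z)-\ell(r_W)].\tag{7}$$

It is positive and of order $1/M^2$.

### B. Gauge Contributions at Two Loops

Through order $1/M$, a heavy self-conjugate triplet at rest with CP-conserving couplings is described by [10]

$$\mathcal L=\psi^\dagger\Big[iD_0+\frac{\mathbf D^2}{2M}+c_F\frac{g\,\boldsymbol\sigma\cdot\mathbf B^aT^a}{2M}+c_H\frac{H^\dagger H}{M}\Big]\psi .\tag{8}$$

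Self-conjugacy forbids $(H^\dagger\tau^aH)(\psi^\dagger T^a\psi)$. For the wino, $c_H=-3\alpha_2^2$ arises at one loop [10]. For the scalar the magnetic term is absent, and $c_H=-a_2/2$ plus loop corrections. We compare the two theories term by term.

- *Static and kinetic terms.* These are identical, since Lorentz invariance fixes the kinetic coefficient [11].
- *Magnetic term.* It is traceless in spin, while the rest of Eq. (8) is spin independent. One insertion cannot shift a mass.
- *Higgs term.* It is an isospin singlet and splits the multiplet only through two-loop graphs (Section II C). A loop-induced part of $c_H$ thus first enters at three loops.
- *Closed triplet loops.* These renormalize the SM parameters, which are fixed to the same measured values in both theories. Their other effects are $O(M^{-2})$.

Hence the two-loop terms free of $a_2$ and $b_4$ agree between scalar and wino through order $1/M$. This is the statement made about $R$.

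### C. Scalar Interactions: Main Features

The potential (1) is $O(3)_\Sigma$ symmetric, so isospin enters only through the gauge vertices on $\Sigma$ lines. The mass matrix is symmetric and a single generator is antisymmetric. A splitting therefore needs two gauge-boson ends on $\Sigma$ lines. In an $R_\xi$ gauge, the two-loop graphs that also contain $a_2$ or $b_4$ are as follows.

- *The ends belong to two propagators.* These must meet a Higgs line coming from the triplet. Only the $hVV$ vertex is possible, since a portal vertex with two doublet legs would add a third loop. This gives $\delta_H$.
- *The ends share one propagator, and an $h$ line joins two points of the open $\Sigma$ line.* This gives $\delta_{HH}$.
- *The ends share one propagator, and a closed $\Sigma$ loop carries one or both.* If the loop is attached by $h$ exchange, the graph is a singlet or is proportional to $\text{Tr}\,T^a=0$. If it is attached by $b_4$ and carries one end, it contains $\int_l(2l+k)_\mu D_M(l)D_M(l+k)=0$. With both ends it gives $\delta_b$.
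- *Other tadpoles.* These shift $M$ or $v$ and are absorbed in the physical masses.

### D. The Term Linear in the Portal Coupling

Let the triplet absorb a vector boson of momentum $k_1$ and emit one of momentum $k_2$. The Higgs line carries $k_3=k_1-k_2$. The $hVV$ vertex is diagonal in $W^1,W^2,Z$, so each graph involves only one generator. The Abelian Ward identity then removes the $k_\mu k_\nu$ parts of both vector propagators, and the sum of graphs is gauge independent.

A vector of mass $m$ shifts $M^2$ by

$$(a_2v)\Big(-\frac{2m^2}{v}\Big)e_V^2\int_{k_1}\!\int_{k_2}D_m(k_1)D_m(k_2)D_h(k_3)\,L,$$

$$L=\frac{(2p+k_1)\cdot(2p+k_2)}{d_1d_2}+\frac2{d_3}\left[\frac{(2p+k_1)\cdot(2p+k_1+k_3)}{d_1}-4\right],\tag{9}$$

where $d_i=d(k_i)$. In the first term the Higgs attaches between the gauge vertices. In the second it attaches outside them, on either side, and the $-4$ is the seagull.

The $Q^2$ terms of $e_V^2m^2$ are $-g^2M_W^2$ for the $W$ and $+g^2M_W^2$ for the $Z$. Only the difference of the two integrals is therefore needed. Each diverges logarithmically, both overall and for $k_{1,2}\to\infty$ at fixed $k_3$. These divergences are independent of $m$, so the difference converges in four dimensions.

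Define $N=4M^2+\frac12(k_1^2+k_2^2+k_3^2)$. The two scalar products in Eq. (9) are $d_1+d_2-N$ and $2d_1+d_3-N$, so

$$L=\frac3{d_1}+\frac1{d_2}-\frac4{d_3}-N\Big(\frac1{d_1d_2}+\frac2{d_1d_3}\Big).$$

From here on $k_i$ denotes a length. The three lengths form a triangle with area $A$ and opposite angles $\theta_i$. We average over its orientation using Appendix A and symmetrize in $1\leftrightarrow2$. The result is

$$\boxed{\delta_H=-\frac{a_2\alpha_2M_W^2}{8\pi M}\;\mathcal G,}\tag{10}$$

$$\mathcal G=\frac1{\pi^3}\int_\triangle dk_1dk_2dk_3\;k_1k_2k_3\,D_h(k_3)\,\big[D_W(k_1)D_W(k_2)-D_Z(k_1)D_Z(k_2)\big]\,F .\tag{11}$$

The integral runs over all triangles, and

$$F=\frac N{M^2}\sum_{\text{cyclic}}\arg\big(1+\rho_1\rho_2e^{i\theta_3}\big)-4A\,(u_1+u_2-2u_3),\tag{12}$$

$$\rho_i=\frac{\sqrt{k_i^2+4M^2}-k_i}{2M},\qquad u_i=u(k_i)=\frac{\rho_i}{Mk_i}.$$

Equations (10)–(12) are exact in $M$. Appendix B derives the expansion

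$$\mathcal G=\ln\frac{M_h+2M_Z}{M_h+2M_W}-\frac{3(M_Z-M_W)}{\pi M}\ln\frac M{\mu_*}+O(M^{-2}),\qquad\mu_*=165\text{ GeV}.\tag{13}$$

The first term can be checked classically, by extending the Coulomb-energy picture of Ref. [2]. A static triplet sources

$$A_0=\frac{e_V\,e^{-mr}}{4\pi r},\qquad h=-\frac{a_2v}{2M}\,\frac{e^{-M_hr}}{4\pi r}.$$

The Higgs profile changes the vector mass near the source, and the energy shifts by

$$-\frac{m^2}v\int d^3r\,hA_0^2=\frac{a_2e_V^2m^2}{32\pi^2M}\int\frac{dr}r\,e^{-(2m+M_h)r}.$$

The $Z$ minus $W$ difference reproduces the leading term of Eqs. (10) and (13), including its sign.

### E. The Remaining Scalar Terms

For $\delta_{HH}$, start from the Higgs-exchange self-energy $\Pi(P^2)=-a_2^2v^2\int_lD_h(l)D_M(P+l)$. Subtract its value and slope on shell, the slope being $a_2^2v^2\int_lD_h(l)(1-p\cdot l/M^2)/d(l)^2$. Then replace $P$ by the covariant momentum and expand to second order in the gauge field. The resulting correction to $C_0$, inserted in Eq. (4), gives

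$$\begin{aligned}\delta_{HH}=\frac{g^2a_2^2v^2}{2M}\int_k\!\int_lK(k)D_h(l)\Bigg\{&\frac{4-C_0(k)(1-p\cdot l/M^2)}{d(l)^2}+\frac{(2p+k)^2}{d(k)^2\,d(l)}\\&-\frac1{d(k+l)}\left[\frac{2p+2l+k}{d(l)}+\frac{2p+k}{d(k)}\right]^2\Bigg\}.\end{aligned}\tag{14}$$

This term is $O(M^{-4})$. It carries the factor $(a_2v/2M)^2$. For a static source, the Higgs and gauge clouds in these graphs are independent, so their energies add and no mixed term arises. One insertion of $\mathbf D^2/2M$ couples the clouds only through the product of their mean momenta, which vanish by rotational invariance. Two further powers of $1/M$ are therefore needed.

The self-coupling shifts the squared-mass matrix by $b_4(\delta^{ab}\langle\Sigma^c\Sigma^c\rangle+2\langle\Sigma^a\Sigma^b\rangle)$. In $n$ dimensions,

$$\langle\Sigma^1\Sigma^1\rangle-\langle\Sigma^3\Sigma^3\rangle=-g^2\int_kK\int_lD_M(l)^2\big[n-(2l+k)^2D_M(l+k)\big]=\frac{g^2}2\int_kK\,\frac{\partial\Pi_{\mu\mu}}{\partial M^2}.$$

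Here $\Pi_{\mu\nu}$ is the vacuum polarization of scalar QED. Its $M$-dependent part is $-(k^2\delta_{\mu\nu}-k_\mu k_\nu)\int_0^1dx\,(1-2x)^2\ln[M^2+x(1-x)k^2]/16\pi^2$. Thus

$$\delta_b=-\frac{3b_4\alpha_2}{8\pi M}\int_kk^2K(k)\int_0^1\frac{(1-2x)^2\,dx}{M^2+x(1-x)k^2}\simeq-\frac{b_4\alpha_2M_W^2(M_Z^2-M_W^2)}{128\pi^3M^3}\ln\frac{M^2}{M_Z^2},\tag{15}$$

where the last form keeps the leading logarithm.

At $M=400$ GeV, $|\delta_b|$ is of order $0.01\,b_4$ MeV. Power counting suggests $|\delta_{HH}|\sim\Delta M\,a_2^2v^2M_WM_Z/(16\pi^2M^4)\approx0.02\,a_2^2$ MeV at the same mass. We omit both terms from the tables.

## III. PROPERTIES OF THE CHARGED SCALAR DECAY

The mode $H^\pm\to H_2\pi^\pm$ makes up about 98% of the width. For either spin its tree-level rate is [2]

$$\Gamma=\frac2\pi\,G_F^2|V_{ud}|^2f_\pi^2\,P(\Delta M),\qquad P(\Delta)=\Delta^2\sqrt{\Delta^2-m_\pi^2},$$

with $f_\pi\simeq130$ MeV.

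### A. Portal Correction to the Amplitude

At one loop the momentum transfer can be neglected, as can the light-fermion Yukawa couplings. Higgs exchange across the $W$ vertex then cancels against wave-function renormalization, by the Ward identity. The $b_4$ bubble vanishes as in Section II C.

One class of graphs remains. The triplet emits an $h$ and a $W$, in either order, and these fuse into the external $W$. The vertex $2p_\mu$ receives the addition

$$4a_2M_W^2\int_lD_W(l)D_h(l)\,\frac{(2p+l)_\mu}{d(l)}\equiv2p_\mu\,\delta_V .$$

Projecting $l_\mu\to p_\mu[l^2-d(l)]/2M^2$ gives

$$\delta_V=\frac{a_2M_W^2}{M^2}\int_lD_W(l)D_h(l)\left[\frac{4M^2+l^2}{d(l)}-1\right].\tag{16}$$

We take partial fractions and use

$$\int_lD_m\Big[\frac{4M^2+l^2}{d}-1\Big]=(4M^2-m^2)\int_l\frac{D_m}d+\int_l(D_M-D_m).$$

The $m$-dependent divergences cancel on the right. With Eq. (6),

$$\boxed{\delta_V=\frac{a_2M_W^2}{16\pi^2}\,\frac{j(r_h)-j(r_W)}{M_h^2-M_W^2},\qquad j(r)=(4-r^2)\,\ell(r)+r^2(1+2\ln r).}\tag{17}$$

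For large $M$, $\delta_V\to a_2M_W^2/[4\pi M(M_W+M_h)]$. It is of the same order in $1/M$ as $\delta_H$, and both must be kept in the lifetime.

### B. Decay Length

The comparison of Section II B also applies to the decay. The static and kinetic terms give the same amplitude for both spins. One magnetic insertion does not interfere with the tree amplitude after the spin sum. One insertion of the tree-level $c_H$ is contained in $\delta_V$.

At equal splitting, the one-loop widths therefore differ by the factor $1+2\delta_V$, up to relative terms of order $\alpha_2M_W^2/M^2$ and $\Delta M/M$. Hence

$$c\tau=c\tau_\chi\,\frac{P(\Delta m_\chi)}{P(\Delta M)}\,(1-2\delta_V),\tag{18}$$

where the wino decay length, including its one-loop corrections, is [6]

$$\frac{c\tau_\chi}{\text{cm}}=\frac{-7.19014\times10^6+103791\,t+2487.92\,t^2+22.9056\,t^3}{1-34759.7\,t+376.148\,t^2+3.90903\,t^3}.\tag{19}$$

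Equation (18) rescales the whole width by $P$. For the leptonic modes, which scale roughly as $\Delta^5$, this changes the total by less than 0.1%. It also neglects the variation of the 2–4% radiative correction [6] over a change of at most 4% in the splitting at $a_2=0$.

## IV. PREDICTIONS FOR THE LHC

We take $M_W=80.38$ GeV, $M_Z=91.19$ GeV, $M_h=125.2$ GeV and $\alpha_2=\sqrt2G_FM_W^2/\pi=0.03392$. All numbers below are direct evaluations of the formulas above. The errors are estimates of omitted orders, not bounds.

### A. Charged Tracks

Table I gives the results for $a_2=0$. The error on $\Delta M$ combines two parts in quadrature:

- 0.4 MeV for three-loop terms, taken from Ref. [4].
- 10% of $\delta_S$ for the two-loop part of $R$, which is the radiative correction to $\delta_S$. For comparison, the two-loop correction to the wino splitting is about 2% [4].

The hadronic uncertainty of Ref. [6] is common to both spins and is not included.

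**Table I.** Splitting and decay length for $a_2=0$.

| $M$ (GeV) | $\Delta m_\chi$ (MeV) | $\delta_S$ (MeV) | $\Delta M$ (MeV) | $c\tau_\chi$ (cm) | $c\tau$ (cm) |
|---|---|---|---|---|---|
| 300 | 161.34 | 6.44 | 167.8 ± 0.8 | 6.72 | 5.40 ± 0.13 |
| 400 | 162.52 | 3.92 | 166.4 ± 0.6 | 6.40 | 5.61 ± 0.10 |
| 500 | 163.15 | 2.64 | 165.8 ± 0.5 | 6.24 | 5.71 ± 0.09 |
| 700 | 163.76 | 1.44 | 165.2 ± 0.4 | 6.09 | 5.80 ± 0.08 |
| 1000 | 164.13 | 0.74 | 164.9 ± 0.4 | 6.00 | 5.85 ± 0.08 |
| 2500 | 164.50 | 0.13 | 164.6 ± 0.4 | 5.90 | 5.87 ± 0.08 |

The decay length exceeds the 5.06 cm used in Ref. [1] by 7–16%. It is shorter than that of a wino of equal mass, by 20% at 300 GeV and 9% at 500 GeV.

To see the effect on a search, consider a track with transverse $\beta\gamma=1$ that must reach a radius of 12 cm. Across the range of Ref. [7], its survival probability varies from 0.074 to 0.173. At $M=400$ GeV we find $0.118\pm0.005$.

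The stronger of the two mass limits in Ref. [7], 275 GeV against 248 GeV, assumes $\Delta M=160$ MeV. At small $a_2$ that value lies well below every entry of Table I, and the splitting rises toward lower masses. We have not repeated the detector-level analysis.

### B. Portal Dependence and the γγ Channel

Table II gives the terms linear in $a_2$. We use Eq. (13) and assign $\mathcal G$ a truncation error of $(M_Z^2-M_W^2)/M^2$, combined with 10% for higher loops. The truncation error is large at 300 GeV. Numerical integration of Eq. (11) would remove it.

The same coupling modifies $h\to\gamma\gamma$ [1]. For $2M\gg M_h$ the one-loop amplitude is proportional to $-6.5+a_2v^2/6M^2$, where the first number is the SM contribution. This gives the relative change $\delta_{\gamma\gamma}$ of the width in the last column. Two-loop corrections to that decay are treated in Ref. [12].

**Table II.** Dependence on the portal coupling.

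| $M$ (GeV) | $\delta_H/a_2$ (MeV) | $2\delta_V/a_2$ (%) | $\partial\ln\tau/\partial a_2$ (%) | $\delta_{\gamma\gamma}/a_2$ (%) |
|---|---|---|---|---|
| 300 | −1.5 ± 0.6 | 0.91 | 3.8 ± 1.9 | −3.5 |
| 400 | −1.09 ± 0.27 | 0.76 | 2.8 ± 0.9 | −1.9 |
| 500 | −0.87 ± 0.16 | 0.65 | 2.2 ± 0.5 | −1.2 |
| 700 | −0.64 ± 0.08 | 0.51 | 1.6 ± 0.3 | −0.6 |
| 1000 | −0.47 ± 0.05 | 0.38 | 1.2 ± 0.2 | −0.3 |
| 2500 | −0.22 ± 0.02 | 0.17 | 0.55 ± 0.07 | −0.05 |

The two signatures proposed in Ref. [1] are thus correlated: a two-photon excess implies shorter tracks, and a deficit implies longer ones. The lifetime shift falls as $1/M$ and the two-photon shift as $1/M^2$. For $M\gtrsim500$ GeV the lifetime shift is the larger of the two.

## V. SUMMARY AND OUTLOOK

We have carried the charged-track prediction of the ΣSM to next-to-leading order.

(1) The mass splitting is given by Eq. (2). Its two-loop dependence on $a_2$ and $b_4$ is exact in $M$, and its gauge part is complete through order $1/M$.

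(2) At small $a_2$, the ±6 MeV range used so far becomes an estimated ±(0.4–0.8) MeV. This corresponds to about 2% in the decay length.

(3) The lifetime depends on the portal coupling through both the splitting and the weak vertex. The two effects have opposite signs, and the first dominates.

The main term still missing is the spin-dependent two-loop gauge contribution of order $1/M^2$. It dominates our error estimate at $a_2=0$ only below about 400 GeV. At higher masses, further progress requires the three-loop terms shared with the wino.

## Appendix A: Angular Integrals

We use the hyperspherical method [13]. With $\hat e$ the Euclidean time direction and $U_n(\cos\theta)=\sin[(n+1)\theta]/\sin\theta$,

$$\frac1{d(k)}=u(k)\sum_{n\geq0}(-i\rho)^n\,U_n(\hat e\cdot\hat k).$$

This follows from the generating function of the $U_n$ and from $1/\rho-\rho=k/M$. Averages over $\hat e$ obey

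$$\langle U_n(\hat e\cdot\hat a)\,U_{n'}(\hat e\cdot\hat b)\rangle=\delta_{nn'}\,\frac{U_n(\hat a\cdot\hat b)}{n+1}.$$

Since $2A=k_1k_2\sin\theta_3$, we obtain

$$\Big\langle\frac1{d_i}\Big\rangle=u_i,\qquad\Big\langle\frac1{d_1d_2}\Big\rangle=\frac{u_1u_2}{\sin\theta_3}\sum_{n\geq0}(-\rho_1\rho_2)^n\frac{\sin(n+1)\theta_3}{n+1}=\frac{\arg(1+\rho_1\rho_2e^{i\theta_3})}{2M^2A}.$$

The same formula holds for the pair $(1,3)$, whose enclosed angle is $\theta_2$. The measure is

$$\int_{k_1}\!\int_{k_2}=\frac1{32\pi^5}\int k_1^3k_2^3\sin^2\theta_3\,dk_1dk_2d\theta_3=\frac1{16\pi^5}\int_\triangle A\,k_1k_2k_3\,dk_1dk_2dk_3 .$$

After symmetrization, $\langle L\rangle=-F/2A$. Equations (10)–(12) follow.

## Appendix B: Expansion for Large Triplet Mass

Write $\mathcal G=G(M_Z)-G(M_W)$, with

$$G(m)=-\frac1{\pi^3}\int_\triangle\prod_i\frac{k_i\,dk_i}{k_i^2+m_i^2}\;F=G_0+\frac{G_1}M+O(M^{-2}),\qquad(m_1,m_2,m_3)=(m,m,M_h).$$

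Terms independent of $m$ are dropped. We expand by regions [14], using a cutoff $m_i\ll\Lambda\ll M$.

*Leading order.* At $\rho_i=1$ the three arguments in Eq. (12) are $\theta_i/2$, so $F=2\pi$. The indicator function of the triangle region is $(4/\pi)\int_0^\infty(dr/r)\prod_i\sin k_ir$. Each $k_i$ integral then gives $(\pi/2)e^{-m_ir}$, and $G_0=\ln(2m+M_h)$.

*All sides below $\Lambda$.* Use $\rho_i\simeq1-k_i/2M$ and $\tan(\theta_3/2)=[k_3^2-(k_1-k_2)^2]/4A$. With $(\sigma_1,\sigma_2,\sigma_3)=(1,1,-2)$,

$$F=2\pi-\frac1M\sum_{\text{cyclic}}\left[\frac{k_1(k_2^2+k_3^2-k_1^2)}{2A}+\frac{4\sigma_1A}{k_1}\right]+\dots\tag{B1}$$

In the $i$th term put $k=k_i$. Call the other two sides $l,l'$ and their masses $m_a,m_b$. The measures in two and four dimensions are $d^2l=ll'\,dl\,dl'/A$ and $d^4l=8\pi ll'A\,dl\,dl'/k^2$. The $l,l'$ integral of the bracket therefore reduces to one-loop integrals, and equals

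$$\frac{\pi k}2\left[\ln\frac{\Lambda^4}{m_a^2m_b^2}-\int_0^1\!dx\,\frac{k^2+m_a^2+m_b^2}X+\sigma_i\int_0^1\!dx\Big(\ln\frac{\Lambda^2}X-1\Big)\right],\tag{B2}$$

where $X=x(1-x)k^2+xm_a^2+(1-x)m_b^2$.

*Two sides above $\Lambda$.* Let $\vartheta$ be the angle between $k$ and $l$, and put $\xi=l/2M$. For $k\ll l,M$,

$$F\to4(1+\xi^2)\arctan\frac{\sin\vartheta}\xi-4\sigma_i\,\xi\sin\vartheta .$$

The $l'$ integral is $2k$ times the average over $\cos\vartheta$. That average is

$$f_\sigma(\xi)=2\pi(1+\xi^2)\big(\sqrt{1+\xi^2}-\xi\big)-\pi\sigma\xi .$$

For $i=3$ this region is independent of $m$. For $i=1,2$ we need

$$2k\int_\Lambda^\infty\frac{dl}{l^2}\,(f_1-2\pi)=\frac{3\pi k}M\Big(\ln\frac\Lambda M-\frac12\Big).\tag{B3}$$

The cutoff cancels between Eqs. (B2) and (B3). The region with all three sides large depends on $m$ only at order $m^2/M^2$. Thus

$$G_1=\frac1{2\pi^2}\sum_i\int_0^\infty\frac{k^2\,dk}{k^2+m_i^2}\,S_i(k),$$

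$$S_i=2+\ln\frac{M^4}{m_a^2m_b^2}-\int_0^1\!dx\left[\frac{k^2+m_a^2+m_b^2}X+\sigma_i\ln\frac X{M^2}\right].$$

The additive constant is immaterial for $i=3$.

*The last integral.* Put $\mu_0=m_a+m_b$ and $\lambda=(\mu^2-\mu_0^2)[\mu^2-(m_a-m_b)^2]$. The discontinuity of $S_i$ and its behavior at large $k$ give

$$S_i=2+2\sigma_i-(2+\sigma_i)\ln\frac{k^2+\mu_0^2}{M^2}+\int_{\mu_0}^\infty\frac{w_i(\mu)\,d\mu}{k^2+\mu^2},$$

$$w_i=\frac{4\mu(\mu^2-m_a^2-m_b^2)}{\sqrt\lambda}+\frac{2\sigma_i\sqrt\lambda}\mu-2(2+\sigma_i)\mu .$$

Up to mass-independent terms, integration with weight $k^2dk/(k^2+m_i^2)$ maps

$$1\mapsto-\frac{\pi m_i}2,\qquad\ln\frac{k^2+\mu_0^2}{M^2}\mapsto\pi\mu_0-\pi m_i\ln\frac{m_i+\mu_0}M,\qquad\frac1{k^2+\mu^2}\mapsto\frac\pi{2(m_i+\mu)}.$$

Since $w_3=8m^2/\sqrt{\mu^2-4m^2}$, we find

$$\pi G_1=3m\ln\frac{2m+M_h}M-5m+\frac{2m^2\arccos(M_h/2m)}{\sqrt{4m^2-M_h^2}}+E(m),\tag{B4}$$

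where $E=\frac12\int w_1\,d\mu/(\mu+m)$. Set $\kappa=m/M_h$, $\beta=\kappa+1/\kappa$ and $\nu=\sqrt{1+\beta y^2+y^4}$. The substitution $\mu=\sqrt{mM_h}\,\nu/y$ turns $E$ into the smooth integral

$$E=\sqrt{mM_h}\int_0^1dy\;\frac{4y^2-(1-y^4)(\beta+2y^2)/\nu^2}{\nu+\sqrt\kappa\,y}.$$

Simpson's rule with eight intervals gives $E=-38.70$ GeV at $m=M_W$ and $-37.64$ GeV at $m=M_Z$. The third term of Eq. (B4) is 86.89 and 102.10 GeV at the same points. Hence

$$\pi\,[G_1(M_Z)-G_1(M_W)]=3(M_Z-M_W)\ln\frac{2M_Z+M_h}M-20.2\text{ GeV},$$

which is Eq. (13) with $\mu_*=165$ GeV.

*Checks.* When one line is soft, the two-loop kernel must reduce to a one-loop kernel. For a soft Higgs line, $f_{-2}=\pi\xi\,\langle C_0(l)\rangle$, the kernel of Eq. (5). For a soft vector line, $f_1=\pi\xi\,[(4M^2+l^2)u(l)-1]$, the kernel of Eq. (16).

There is also a check on the constants in Eq. (B4). For $m\ll M_h$, the leading non-analytic effect must be a rescaling of the Coulomb energy $-e_V^2m/8\pi$ by $1+2\delta_V$, with $M_W\to m$ in Eq. (17). This requires the term of $G$ linear in $m$ to be

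$$m\left[\frac2{M_h}+\frac3{\pi M}\Big(\ln\frac{M_h}M-\frac12\Big)\right].$$

In this limit $E=-M_h+\frac72m+\dots$, so $G_0$ and Eq. (B4) reproduce it.

## References

[1] P. Fileviez Pérez, H. H. Patel, M. J. Ramsey-Musolf and K. Wang, Phys. Rev. D **79**, 055024 (2009), arXiv:0811.3957.

[2] M. Cirelli, N. Fornengo and A. Strumia, Nucl. Phys. B **753**, 178 (2006).

[3] Y. Yamada, Phys. Lett. B **682**, 435 (2010), arXiv:0906.5207.

[4] M. Ibe, S. Matsumoto and R. Sato, Phys. Lett. B **721**, 252 (2013), arXiv:1212.5989.

[5] J. McKay and P. Scott, arXiv:1712.00968.

[6] M. Ibe, M. Mishima, Y. Nakayama and S. Shirai, arXiv:2210.16035. The fits used here are its Eqs. (3.1) and (3.2).

[7] C.-W. Chiang, G. Cottin, Y. Du, K. Fuyuto and M. J. Ramsey-Musolf, JHEP **01** (2021) 198, arXiv:2003.07867.

[8] T. Katayose, S. Matsumoto, S. Shirai and Y. Watanabe, arXiv:2105.07650.

[9] Gaurav, N. Shrivastava, R. Srivastava and S. Yadav, arXiv:2605.29031.

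[10] R. J. Hill and M. P. Solon, Phys. Lett. B **707**, 539 (2012); C.-Y. Chen, R. J. Hill, M. P. Solon and A. M. Wijangco, arXiv:1801.08551, Eqs. (1)–(3).

[11] M. E. Luke and A. V. Manohar, Phys. Lett. B **286**, 348 (1992).

[12] G. Degrassi and P. Slavich, arXiv:2407.18185.

[13] J. L. Rosner, Ann. Phys. **44**, 11 (1967); M. J. Levine and R. Roskies, Phys. Rev. D **9**, 421 (1974). The two-propagator average is also used for the muon $g-2$ in F. Jegerlehner and A. Nyffeler, Phys. Rept. **477**, 1 (2009).

[14] V. A. Smirnov, *Applied Asymptotic Expansions in Momenta and Masses* (Springer, Berlin, 2002).
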